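\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\D}{{\bf D}}
\newcommand{\T}{\partial{\bf D}}
\newcommand{\lan}{\lambda}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\W}{{\cal W}}
\newcommand{\PP}{{\cal P}}

\begin{document}

\title{Quantitative recurrence with and without Markov partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the points whose orbit under a map $T$ satisfies $d(T^n(x),x_0)<r_n$ infinitely often. Fern\'andez, Meli\'an and Pestana bounded the dimension of this set from below for expanding Markov maps, and conjectured that their bound holds for all inner functions with an interior fixed point and finite entropy. We compute the grid dimension exactly for their maps. We then prove the conjecture, with no entropy hypothesis and with a pressure bound which is attained for every inner function. If this bound is at most $1/2$, it is the dimension for almost every target. The threshold $1/2$ is sharp.
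\end{abstract}

\section{Introduction}

Almost every orbit of a mixing transformation $T$ comes arbitrarily close to a prescribed point $x_0$. If we ask for an exponential speed of approach, the orbits which achieve it usually form a null set, and the natural question concerns its dimension. Given positive numbers $r_n\to0$, put
$$
\W(x_0,\{r_n\})=\{x:\ d(T^n(x),x_0)<r_n \text{ for infinitely many } n\},
$$
and let $\ell$ and $\overline\ell$ be the lower and the upper limit of $\frac1n\log\frac1{r_n}$.

The main dimension estimate of \cite{FMP} concerns an expanding system $(X,d,\lan,T)$, with a countable Markov partition $\PP_0$ and an absolutely continuous invariant probability measure (ACIPM) $\mu$. The elements of the refinements $\PP_n$ are called blocks, and $X_0$ is the set of points lying in a block of every generation. The grid dimension $\Dim_{\Pi,\lan}$ of a subset of $X_0$ is defined like Hausdorff dimension, using coverings by blocks $F$ and the sums $\sum\lan(F)^s$.

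\medskip
\noindent{\bf Theorem A (Fern\'andez, Meli\'an and Pestana).} {\it Suppose that $\PP_0$ has finite entropy and $\{r_n\}$ is non increasing. Let $U\neq\emptyset$ be open. For almost every $x_0$,
$$
\Dim_{\Pi,\lan}(\W(x_0,\{r_n\})\cap U\cap X_0)\ge\frac{h_\mu}{h_\mu+\overline\delta_\lan(x_0)\,\overline\ell}\,,
$$
where $h_\mu$ is the entropy of $T$ and $\overline\delta_\lan(x_0)$ is the upper local dimension of $\lan$ along the blocks containing $x_0$.}
\medskip

We improve this theorem in two directions. We turn it into an identity, and we remove the Markov partition in the case proposed in \cite{FMP}. In both settings there is a pressure function $P:(0,1)\to(0,\infty]$, and we write
$$
s(\ell)=\sup\{s\in(0,1):\ P(s)>s\ell\},\qquad 0\le\ell<\infty .
$$

\medskip
\noindent{\bf Expanding maps.}
\medskip

Here $P(s)$ is the Gurevich pressure of $-s$ times the logarithm of the Jacobian (see Section \ref{expanding}). Let $M_s(G)$ be the infimum of $\sum\lan(F_i)^s$ over all coverings of $G\cap X_0$ by blocks.

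\begin{theorem}\label{main1}
Let $(X,d,\lan,T)$ be an expanding system with its ACIPM. Let $G_n$ be nonempty open subsets of one block of $\PP_0$, and put
$$
L=\liminf_{n\to\infty}\frac1n\log\frac1{\lan(G_n)},\qquad
\gamma(s)=\liminf_{n\to\infty}\frac1n\log\frac1{M_s(G_n)} .
$$
If $L<\infty$, then for every open set $U\ne\emptyset$,
$$
\Dim_{\Pi,\lan}\big(U\cap X_0\cap\limsup T^{-n}(G_n)\big)=\sup\{s\in(0,1):P(s)>\gamma(s)\}\ge s(L),
$$
with equality in the last step if the $G_n$ are blocks. If $\PP_0$ has finite entropy, then $s(L)\ge h_\mu/(h_\mu+L)$.
\end{theorem}

This applies to the balls $B(x_0,r_n)$, $n$ large, around any point of a block. Under the hypotheses of Theorem A one has $L\le\overline\delta_\lan(x_0)\,\ell$ for almost every $x_0$, by \cite[Lemmas 4.5 and 4.6]{FMP}. So we recover Theorem A, with $\ell$ in place of $\overline\ell$.

\medskip
\noindent{\bf Inner functions.}
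\medskip

Our principal results concern an inner function $f$ in the unit disk $\D$, with $f(0)=0$, which is not a rotation. Now $\lan$ is normalized length on $\T$, $\Dim$ is Hausdorff dimension, and $T(\zeta)$ is the radial limit of $f$ at $\zeta$ when it exists and has modulus one. Points of $\W$ are required to have all their iterates defined. The entropy is $h=\int\log|f'|\,d\lan\in(0,\infty]$, see \cite{Cr}.

In \cite[Section 7.2]{FMP} the bound $h/(h+\overline\ell)$ is proved for finite Blaschke products and for some other inner functions whose boundary maps are Markov, and it is conjectured for every inner function with an interior fixed point and finite entropy. The difficulty is that $T$ may be discontinuous everywhere, so that there are no inverse branches to work with and the sets $T^{-n}(\text{arc})$ need not contain any arc.

Let $\sigma^n_\alpha$ be the Clark measure of the iterate $f^n$ at $\alpha\in\T$. Put
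$$
S_n(s,\alpha)=\sum_\zeta\sigma^n_\alpha(\{\zeta\})^s
$$
if $\sigma^n_\alpha$ is purely atomic, and $S_n(s,\alpha)=\infty$ otherwise. We define
$$
P(s)=\lim_{n\to\infty}\frac1n\log\min_{\alpha\in\T}S_n(s,\alpha).
$$
For a finite Blaschke product this is the usual pressure of $-s\log|f'|$.

\begin{theorem}\label{main2}
Let $f$ be any inner function with $f(0)=0$ which is not a rotation, and suppose that $\ell<\infty$.
\begin{enumerate}
\item[\rm1.] For every $\xi\in\T$ and every open arc $U$,
$$
\Dim(\W(\xi,\{r_n\})\cap U)\ge s(\ell)\ge\frac h{h+\ell}\,,
$$
where the last quotient means $1$ if $h=\infty$.
\item[\rm2.] $\Dim\W(\xi,\{r_n\})=s(\ell)$ for a dense set of points $\xi$.
\item[\rm3.] If $s(\ell)\le1/2$, then $\Dim\W(\xi,\{r_n\})=s(\ell)$ for almost every $\xi$.
\end{enumerate}
\end{theorem}

A M\"obius conjugation reduces the case of any interior fixed point to this one, $h$ being the entropy of harmonic measure at that point. Replacing $r_n$ by $r_n/n$ gives the bound of part 1 for the set where $\liminf|T^n(\zeta)-\xi|/r_n=0$. Hence part 1 proves the conjecture, which to our knowledge was open. By part 2, $s(\ell)$ is the best bound valid for all targets, for each individual $f$.

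One would like equality for every target, or at least for almost every target. Both statements are false, and part 3 gives the exact range of the second.

\begin{theorem}\label{main3}
\begin{enumerate}
\item[]
\item[\rm1.] There are $f$, $\ell$ and $\xi$ with $s(\ell)<1/2<\Dim\W(\xi,\{e^{-\ell n}\})$.
\item[\rm2.] For every $s\in(1/2,1)$ there are a Blaschke product $f$ of finite entropy and a number $\ell$ such that $s(\ell)=s$, but $\Dim\W(\xi,\{e^{-\ell n}\})>s$ for all $\xi$ in a set of positive measure.
\end{enumerate}
\end{theorem}

Pressure formulas for these sets begin with Hill and Velani \cite{HV}. For infinitely many branches they are due to Urba\'nski \cite{U}, Reeve \cite{R}, and Li, Wang, Wu and Xu \cite{LWWX}; see the survey \cite{HHL}. The closest work is that of Meli\'an \cite{Me}. She obtains Bowen-type formulas for countable Markov chains and for Markov transformations with big images, including some inner functions. Theorem \ref{main1} overlaps with these results. Its features are that the targets are arbitrary open sets and that the identity needs no hypothesis on the images, the entropy or the orbit of the centre. Theorems \ref{main2} and \ref{main3} have a counterpart for certain non-uniformly hyperbolic rational maps in the work of Ji \cite{Ji}, whose method rests on inverse branches. For general inner functions the measure of $\W$ was determined in \cite{FMP2}, see also \cite{BEFRS}.

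We take from Ivrii and Urba\'nski \cite{IU} the use of Clark measures as a transfer operator. The idea of composing $f$ with the Poisson integral of a Frostman measure is due to Fern\'andez and Pestana \cite{FP}. Lemma \ref{weak} is an analogue for Clark measures of a theorem of Protas \cite{Pr} on zeros.

We do not treat the case $\ell=\infty$, nor the dimension defined by balls for non-conformal expanding systems.

Section \ref{scheme} contains the construction common to both lower bounds, and Section \ref{expanding} the proof of Theorem \ref{main1}. Section \ref{clark} introduces the pressure of an inner function. Theorem \ref{main2} is proved in Section \ref{estimates} and Theorem \ref{main3} in Section \ref{examples}.

\medskip
\noindent{\it Notation.} The letters $C$ and $c$ denote positive constants which may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. We normalize $\lan$ to have mass one and write $|J|=\lan(J)$ for an arc $J$.

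\section{Contents and pull-backs}\label{scheme}

In this section $F$ ranges over the blocks of an expanding system, or over the arcs of $\T$ (including $\T$). Fix $0<s<1$. The content $M_s$ is defined by coverings with these sets, and for a measure $\nu$ we put
$$
\|\nu\|=\sup_F\frac{\nu(F)}{\lan(F)^s}\,.
$$
Clearly $\lan(G)^s\le M_s(G)\le1$ for the sets $G$ that we shall consider. If a probability measure $\nu$ is carried by $E$, then $M_s(E)\ge1/\|\nu\|$. In particular, $E$ has dimension at least $s$ if $\|\nu\|<\infty$.

In each setting we shall specify a class of maps between probability measures, called {\it pull-backs}. A pull-back of {\it order} $n$ takes measures carried by $E$ to measures carried by $T^{-n}(E)$, and orders add under composition. A pull-back {\it enters} an open set $G$ if all its values are carried by one complete subset of $G$. As in \cite{HV,FMP}, we alternate visits to the targets with long free stretches.

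\begin{lemma}\label{times}
Let $G_0,G_1,\dots$ be nonempty open sets such that
$$
\liminf_{n\to\infty}\frac1n\log\frac1{M_s(G_n)}<\kappa .
$$
Suppose that there are constants $C_0,M\ge1$ with these properties.
\begin{itemize}
\item[\rm(I)] Some pull-back $K$, of order $N$, satisfies $\|K\nu\|\le\max\{M,e^{-N\kappa}\|\nu\|\}$.
\item[\rm(II)] For each $n$ and all $k$ large enough (depending on $n$) there is a pull-back $R$ of order $k$, entering $G_n$, with $\|R\nu\|\le C_0\|\nu\|/M_s(G_n)$.
\end{itemize}
Then there are $0=n_0<n_1<\cdots$ and pull-backs $\Gamma_j$ of the form $RK^i$, of order $n_{j+1}-n_j$ and entering $G_{n_j}$, such that, with $H_j=C_0M/M_s(G_{n_j})$,
$$
\|\nu\|\le H_{j+1}\quad\Longrightarrow\quad\|\Gamma_j\nu\|\le H_j .
$$
\end{lemma}

\begin{proof}
Given $n_j$, let (II) hold for $G_{n_j}$ and all $k\ge k_0$. For large $n$ write $n-n_j=k+iN$ with $k_0\le k<k_0+N$. Since $n-iN$ is bounded, there are arbitrarily large $n$ with $e^{-iN\kappa}C_0/M_s(G_n)\le1$. Take one of them as $n_{j+1}$. If $\|\nu\|\le H_{j+1}$, then $\|K^i\nu\|\le M$ by (I), and $\|RK^i\nu\|\le H_j$ by (II).
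\end{proof}

\section{Expanding maps}\label{expanding}

The space $X$ is a locally complete separable metric space, and $\lan$ is non-atomic and has full support. We use only the following properties of an expanding system and its ACIPM, see \cite[Section 4]{FMP}.

\begin{itemize}
\item[(E1)] Each $\PP_n$ is a countable family of disjoint open sets which covers almost all of $X$ and refines $\PP_{n-1}$. The diameters of its elements tend to zero uniformly. If $Q\in\PP_n$, then $T^n$ maps $Q$ bijectively onto some $Y\in\PP_0$. The inverse $\phi_Q$ is continuous and takes the blocks of $\PP_k$ in $Y$ to the blocks of $\PP_{n+k}$ in $Q$.
\item[(E2)] $\lan(\phi_Q(A))\asymp\lan(Q)\lan(A)/\lan(Y)$ for Borel sets $A\subset Y$, with absolute constants.
\item[(E3)] $\mu$ is invariant and mixing, and $\mu\asymp\lan$ on each block of $\PP_0$, with constants depending on the block.
\end{itemize}

Let $Y\in\PP_0$ contain the targets. Constants may depend on $Y$ and $s$. For $Y'\in\PP_0$ put
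$$
{\cal B}_n(Y')=\{Q\in\PP_n:\ Q\subset Y',\ T^n(Q)=Y\},\qquad Z_n(s)=\sum_{Q\in{\cal B}_n(Y)}\lan(Q)^s .
$$
By (E2), $Z_{n+k}\ge cZ_nZ_k$, and by (E3), $Z_n(1)\ge c$ for large $n$. So the limit
$$
P(s)=\lim_{n\to\infty}\frac1n\log Z_n(s)=\sup_n\frac1n\log(cZ_n(s))
$$
exists and is non increasing in $s$. We have $\max_{Q\in\PP_n}\lan(Q)\to0$, for otherwise a nested sequence of blocks would produce an atom. Hence $Z_n(s)\to\infty$ for $s<1$, and $P(s)>0$.

If $\PP_0$ has finite entropy, the Shannon--McMillan--Breiman theorem and mixing show that the blocks of ${\cal B}_n(Y)$ with $\lan(Q)\le e^{-n(h_\mu-\varepsilon)}$ have total measure at least $c$, for large $n$. Therefore $P(s)\ge(1-s)h_\mu$ and $s(L)\ge h_\mu/(h_\mu+L)$. Also $\gamma(s)\le sL$, with equality for blocks. It remains to prove the identity in Theorem \ref{main1}.

\begin{proof}[Proof of the upper bound]
Let $s<t<1$, with $s$ larger than the supremum in the statement. Since $M_t\le M_s^{t/s}$,
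$$
\gamma(t)\ge\tfrac ts\gamma(s)>P(s)\ge P(t).
$$
Fix $Y'\in\PP_0$ and a block of some $\PP_k$ which lies in $Y$ and is mapped onto $Y'$ by $T^k$. By (E2), $\sum_{Q\in{\cal B}_n(Y')}\lan(Q)^t\le C(Y')Z_{n+k}(t)$. Pulling back an efficient covering of $G_n\cap X_0$, we cover $Y'\cap X_0\cap T^{-n}(G_n)$ by blocks of generation at least $n$ with $\sum\lan(F)^t\le C(Y')Z_{n+k}(t)M_t(G_n)$. These bounds are summable in $n$, and there are countably many $Y'$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\gamma(s)<\kappa<P(s)$, and let $G_0$ be a nonempty intersection of $U$ with a block of $\PP_0$. A pull-back of order $n$ acts on measures carried by $Y$. It is a finite convex combination $\nu\mapsto\sum p_Q(\phi_Q)_*\nu$, with $Q\in\PP_n$ and $T^n(Q)=Y$.

To get (I), choose $N$ and finitely many $Q\in{\cal B}_N(Y)$ such that $Z=\sum\lan(Q)^s$ exceeds a large multiple of $e^{N\kappa}$. Put $p_Q=\lan(Q)^s/Z$. For a block $F=\phi_Q(F')$, (E2) gives
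$$
K\nu(F)=p_Q\,\nu(F')\le CZ^{-1}\|\nu\|\lan(F)^s\le e^{-N\kappa}\|\nu\|\lan(F)^s .
$$
Any other block of positive mass contains one of the chosen $Q$, so its $\lan$-measure is bounded below. This proves (I).

To get (II), let $G=G_n\subset Y'\in\PP_0$. Call a block {\it good} if its closure is complete and contained in $G$. The good blocks cover $G\cap X_0$. Consider the finite positive combinations of restrictions of $\lan$ to good blocks. Let $A(F)$ be the supremum of the masses of those which are carried by $F$ and have norm at most $1$. Then $A(F)\le\lan(F)^s$, with equality if $F$ is good. Adding measures and rescaling, we see that
$$
A(F)\ge\min\Big\{\lan(F)^s,\ \sum A(F')\Big\},
$$
where $F'$ runs over the blocks of the next generation in $F$. The maximal blocks with $A(F)=\lan(F)^s$ cover $G\cap X_0$, and iterating the last inequality gives $A(Y')\ge M_s(G)$. So some probability measure $\omega$ of this form has $\|\omega\|\le2/M_s(G)$.

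By mixing, $\omega(T^{-k}(Y))\to\mu(Y)$. For large $k$ we can therefore choose finitely many good $Q\in{\cal B}_k(Y')$ with total $\omega$-mass at least $\mu(Y)/2$. Define $R$ by weights $p_Q$ proportional to $\omega(Q)$. Then $R\nu(F)\le C\omega(F)$ for blocks of generation at most $k$. For a deeper block $F=\phi_Q(F')$,
$$
R\nu(F)\le C\omega(Q)\nu(F')\le C\|\omega\|\,\|\nu\|\,\lan(F)^s .
$$
Since $\|\nu\|\ge1$, this proves (II).

Now apply Lemma \ref{times}, and choose one branch $\phi_j$ of each $\Gamma_j$, independently and according to its weights. For fixed $j$ the blocks $\phi_j\circ\dots\circ\phi_i(Y)$, $i\ge j$, are nested in a good block of $G_{n_j}$. They shrink to a point $y_j\in G_{n_j}$, and $y_j=\phi_j(y_{j+1})$ by continuity. Thus $y_0\in U\cap X_0$ and $T^{n_j}(y_0)\in G_{n_j}$ for all $j$.

On blocks of generation at most $n_{j+1}$, the law of $y_0$ agrees with $\Gamma_0\cdots\Gamma_j(\lan|_Y/\lan(Y))$. Since $\lan|_Y/\lan(Y)$ has norm $\lan(Y)^{-s}\le H_{j+1}$, that law has norm at most $H_0$. So the dimension is at least $s$.
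\end{proof}

\section{Clark measures and pressure}\label{clark}

Let $g$ be inner with $g(0)=0$. Its Clark measures are defined by
\begin{equation}\label{defclark}
\int\frac{1-|z|^2}{|\zeta-z|^2}\,d\sigma^g_\alpha(\zeta)=\frac{1-|g(z)|^2}{|\alpha-g(z)|^2},\qquad z\in\D,\ \alpha\in\T .
\end{equation}
We recall some standard facts, see \cite{PS}. Each $\sigma^g_\alpha$ is a probability measure, it depends weakly continuously on $\alpha$, and it is carried by the set where $g$ has radial limit $\alpha$. Its mass at a point $\zeta$ of that set is $1/|g'(\zeta)|$. Here $|g'|\in[1,\infty]$ is the modulus of the angular derivative, which obeys the chain rule. By the Schwarz--Pick lemma and the Julia--Carath\'eodory theorem, the continuous functions
$$
D^g_r(\zeta)=\frac{1-|g(r\zeta)|}{1+|g(r\zeta)|}\cdot\frac{1+r}{1-r}
$$
increase to $|g'(\zeta)|$ as $r\uparrow1$. In particular $|f'|\ge D^f_{1/2}>1$, and so $h>0$.

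For a measure $\nu$ on $\T$, with Poisson integral $u_\nu$, put $g^\sharp\nu=\int\sigma^g_\alpha\,d\nu(\alpha)$. By (\ref{defclark}), the Poisson integral of $g^\sharp\nu$ is $u_\nu\circ g$. Hence $g^\sharp\lan=\lan$ and $(f^n)^\sharp=(f^\sharp)^n$. Since $f^n\to0$ locally uniformly,
\begin{equation}\label{equi}
(f^n)^\sharp\nu\to\lan\quad\text{weakly, uniformly over probability measures }\nu .
\end{equation}

The description of the atoms gives $S_n(s,\alpha)=\int|(f^n)'|^{1-s}\,d\sigma^n_\alpha$. This is an increasing limit of continuous functions of $\alpha$, so it attains a minimum $\Lambda_n(s)\ge1$. We shall use Dini's principle: if lower semicontinuous functions on $\T$ increase to a limit, then their minima increase to its minimum.

\begin{lemma}\label{pressure}
We have $P(s)=\lim\frac1n\log\Lambda_n(s)=\sup\frac1n\log\Lambda_n(s)$. The function $P$ is non increasing and right continuous, and $P(s)\ge(1-s)h$.
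\end{lemma}

\begin{proof}
The chain rule and the identity $\sigma^{n+k}_\alpha=(f^n)^\sharp\sigma^k_\alpha$ give
\begin{equation}\label{chain}
S_{n+k}(s,\alpha)=\int S_n(s,\beta)\,|(f^k)'(\beta)|^{1-s}\,d\sigma^k_\alpha(\beta)\ge\Lambda_n(s)\,S_k(s,\alpha).
\end{equation}
So $\Lambda_n$ is supermultiplicative, which proves the first assertion. Each $\Lambda_n$ is non increasing, and it is right continuous by monotone convergence and Dini's principle. Both properties pass to the supremum. Finally, by Jensen's inequality and the chain rule,
$$
\frac{\log S_n(s,\alpha)}{1-s}\ge\sum_{j=1}^n\int\log|f'|\,d\sigma^j_\alpha\ge\sum_{j=1}^n\int\log D^f_r\,d\sigma^j_\alpha .
$$
Divide by $n$, use (\ref{equi}), and let $r\uparrow1$.
\end{proof}

The next estimate takes the place of bounded distortion.

\begin{lemma}\label{distortion}
There is an absolute constant $C_1$ such that, for every arc $J$ with $0<|J|<1$ and every $\zeta\in J$,
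$$
g^\sharp\nu(J)\le C_1\|\nu\|\,|J|^s\,D^g_{1-|J|}(\zeta)^{s-1}.
$$
\end{lemma}

\begin{proof}
Let $z=(1-|J|)\zeta$. The Poisson kernel at $z$ is at least $c/|J|$ on $J$, so $g^\sharp\nu(J)\le C|J|\,u_\nu(g(z))$. A dyadic decomposition gives $u_\nu(w)\le C\|\nu\|(1-|w|)^{s-1}$ for $w\in\D$. Finally, $1-|g(z)|\ge\frac12|J|\,D^g_{1-|J|}(\zeta)$.
\end{proof}

\section{Dimension estimates}\label{estimates}

\subsection{Lower bounds}

We prove a statement for arbitrary open targets, which will also be needed in Section \ref{examples}.

\begin{theorem}\label{lower}
Let $G_n\subset\T$ be nonempty open sets, and let $0<s<1$. If
$$
\liminf_{n\to\infty}\frac1n\log\frac1{M_s(G_n)}<P(s),
$$
then $\Dim(U\cap\limsup T^{-n}(G_n))\ge s$ for every open arc $U$.
\end{theorem}

\begin{proof}
Put $G_0=U$ and choose $\kappa$ strictly between the two sides of the hypothesis. A pull-back of order $n$ is now a weakly continuous map $\Gamma$ of the probability measures on $\T$ such that $\Gamma\nu\ll(f^n)^\sharp\nu$. If $\phi\ge0$ is continuous and $\Phi(\alpha)=\int\phi\,d\sigma^n_\alpha$ is positive everywhere, then
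$$
\Gamma_{n,\phi}\,\nu=\phi\cdot(f^n)^\sharp(\nu/\Phi)
$$
is such a map, and $\Gamma_{n,\phi}\,\nu\le(\min\Phi)^{-1}\phi\cdot(f^n)^\sharp\nu$.

To get (I), choose $N$ with $\Lambda_N(s)>C_1e^{N\kappa}$ and put $g=f^N$. By Dini's principle there is $\rho<1$ such that $\phi=(D^g_\rho)^{1-s}$ has $\min\Phi>C_1e^{N\kappa}$. Let $K=\Gamma_{N,\phi}$. If $|J|\le1-\rho$, then $D^g_{1-|J|}\ge D^g_\rho$, and Lemma \ref{distortion} gives
$$
\Big(\sup_J\phi\Big)\,g^\sharp\nu(J)\le C_1\|\nu\|\,|J|^s .
$$
Hence $K\nu(J)\le e^{-N\kappa}\|\nu\||J|^s$. For longer arcs, $K\nu(J)\le1\le(1-\rho)^{-s}|J|^s$.

To get (II), let $G=G_n$. By Frostman's lemma \cite[Chapter 8]{Ma} and a convolution, there is a continuous $\chi\ge0$, compactly supported in $G$, with $\int\chi\,d\lan=1$ and $\|\chi\lan\|\le C/M_s(G)$. Choose $0<\eta<1$ with $\eta^{1-s}\max\chi\le1$, and let $R=\Gamma_{k,\chi}$. If $k$ is large, then:
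\begin{itemize}
\item $\int\chi\,d\sigma^k_\alpha\ge1/2$ for all $\alpha$, by (\ref{equi});
\item $\int_J\chi\,d(f^k)^\sharp\nu\le\int_J\chi\,d\lan+\eta^s$ for all $J$ and $\nu$, by (\ref{equi}) and because $\chi\lan$ has no atoms;
\item $|f^k|\le1/2$ on $\{|z|=1-\eta\}$, so that $D^{f^k}_{1-\eta}\ge1/(3\eta)$.
\end{itemize}
For $|J|>\eta$ we get $R\nu(J)\le2(\|\chi\lan\|+1)|J|^s$. For $|J|\le\eta$, Lemma \ref{distortion} gives
$$
R\nu(J)\le2C_1(3\eta)^{1-s}(\max\chi)\,\|\nu\|\,|J|^s\le6C_1\|\nu\|\,|J|^s .
$$
Since $\|\nu\|\ge1\ge M_s(G)$, this proves (II).

Apply Lemma \ref{times}. Let ${\cal M}_j$ be the set of probability measures of norm at most $H_j$ carried by the compact subset of $G_{n_j}$ which $\Gamma_j$ enters. It is weakly compact and contains $\Gamma_j\lan$, and $\Gamma_j$ maps ${\cal M}_{j+1}$ continuously into ${\cal M}_j$. An inverse limit of nonempty compact spaces is nonempty, so there are $\nu_j\in{\cal M}_j$ with $\nu_j=\Gamma_j\nu_{j+1}$ for all $j$. Then $\nu_0\ll(f^\sharp)^{n_j}\nu_j$, so $\nu_0$ is carried by $T^{-n_j}(G_{n_j})$ for every $j\ge0$. Since $\|\nu_0\|<\infty$, the theorem follows.
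\end{proof}

\subsection{Upper bounds}

\begin{proposition}\label{upper}
If $0<s<1$ and $\sum_nr_n^sS_n(s,\xi)<\infty$, then $\W(\xi,\{r_n\})$ has zero $s$-dimensional Hausdorff measure.
\end{proposition}

\begin{proof}
The set is Borel. By Frostman's lemma it suffices to show that it is null for every probability measure $\nu$ with $\|\nu\|<\infty$. Fix $n$, write $\sigma^n_\xi=\sum c_j\delta_{\zeta_j}$, and put $V_n(\zeta)=\sum c_j/|\zeta-\zeta_j|$. For $r>0$,
\begin{align*}
\nu\{V_n>1/r\}&\le\sum_j\int\min\Big\{1,\frac{rc_j}{|\zeta-\zeta_j|}\Big\}\,d\nu(\zeta)\\
&\le C\|\nu\|\sum_j\int_0^1\Big(\frac{rc_j}t\Big)^sdt=\frac{C\|\nu\|}{1-s}\,r^sS_n(s,\xi).
\end{align*}
So for $\nu$-almost every $\zeta$ all the $V_n(\zeta)$ are finite, and by the Borel--Cantelli lemma $V_n(\zeta)\le1/r_n$ for large $n$. Fix such a $\zeta$. By (\ref{defclark}),
$$
\frac1{1-\bar\xi f^n(z)}=\sum_j\frac{c_j}{1-\bar\zeta_jz}\,.
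$$
By dominated convergence, the right side has a radial limit at $\zeta$ with real part $1/2$ and modulus at most $V_n(\zeta)$. Thus every $f^n$ has a unimodular radial limit at $\zeta$, at distance at least $1/V_n(\zeta)$ from $\xi$. By Lindel\"of's theorem on asymptotic values and induction, this limit is $T^n(\zeta)$. Hence $\zeta\notin\W(\xi,\{r_n\})$.
\end{proof}

\begin{lemma}\label{minimal}
If $P(s)<\infty$, there is $\xi\in\T$ with $S_n(s,\xi)\le e^{nP(s)}$ for all $n$.
\end{lemma}

\begin{proof}
Otherwise the open sets $\{S_k(s,\cdot)>\theta^k\}$, with $k\ge1$ and $\theta>e^{P(s)}$, cover $\T$. By compactness there are $N$ and $\theta>e^{P(s)}$ such that each $\alpha$ has some $k\le N$ with $S_k(s,\alpha)\ge\theta^k$. By (\ref{chain}) and induction, $\Lambda_n(s)\ge\theta^{n-N}$ for all $n$. This contradicts $\theta>e^{P(s)}$.
\end{proof}

\begin{lemma}\label{weak}
Let $g$ be inner, with $g(0)=0$ and $\sigma^g_\xi=\sum c_j\delta_{\zeta_j}$. If $0<s\le1/2$ and $s<t<1$, then
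$$
\int|g'|^{1-t}\,d\lan\le C(s,t)\sum_jc_j^s .
$$
\end{lemma}

\begin{proof}
Let $iH$ be the boundary function of $(\xi+g)/(\xi-g)$, so that $H$ is the conjugate function of $\sigma^g_\xi$. Let $V(\zeta)=\sum c_j/|\zeta-\zeta_j|^2$. Taking radial limits in (\ref{defclark}),
\begin{equation}\label{deriv}
|g'|=|\xi-g|^2\,V=\frac{4V}{1+H^2}\qquad\text{almost everywhere.}
\end{equation}
Fix $y\ge1$ and split $H=H_1+H_2$, $V=V_1+V_2$. The index $1$ collects the $N$ atoms with $c_j>1/y$, and $\sum'$ denotes a sum over the others. By Kolmogorov's weak type inequality, $\lan\{|H_2|>1\}\le C\sum'c_j\le C\sum'\sqrt{c_j/y}$. Where $|H_2|\le1$,
$$
|g'|\le\frac{12V_1}{1+H_1^2}+4V_2 .
$$
The function $H_1(e^{i\theta})$ is monotone and onto $\bf R$ between consecutive poles, and $|dH_1/d\theta|=2V_1$. So the first term has integral $3N$. Outside the arcs $\{|\zeta-\zeta_j|\le\sqrt{c_j/y}\}$ around the small atoms, the integral of $V_2$ is at most $C\sum'\sqrt{c_jy}$. By Chebyshev's inequality,
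$$
\lan\{|g'|>y\}\le C\Big(\frac Ny+{\sum}'\sqrt{c_j/y}\Big)=\frac Cy\sum_j\min\{1,\sqrt{c_jy}\}\le Cy^{s-1}\sum_jc_j^s .
$$
Integrate against $y^{-t}dy$ on $(1,\infty)$, and note that $\sum c_j^s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part 1 follows from Theorem \ref{lower}, applied to the arcs $\{|\zeta-\xi|<r_n\}$, and from Lemma \ref{pressure}.

For the other parts we may assume that $s=s(\ell)<1$. By right continuity, $0<P(s)\le s\ell$, and in particular $\ell>0$. Let $\xi_*$ be given by Lemma \ref{minimal}. The measures $\sigma^k_{\xi_*}$ are purely atomic, and by (\ref{equi}) their atoms are dense. For each such atom $\xi$ and each $t\in(s,1)$, (\ref{chain}) gives
$$
S_n(t,\xi)\le S_n(s,\xi)\le C(\xi)\,e^{ns\ell}.
$$
Since $\sum r_n^te^{ns\ell}<\infty$, Proposition \ref{upper} proves part 2.

If $s\le1/2$, then $(f^n)^\sharp\lan=\lan$ and Lemma \ref{weak} give
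$$
\int S_n(t,\xi)\,d\lan(\xi)=\int|(f^n)'|^{1-t}\,d\lan\le CS_n(s,\xi_*)\le Ce^{ns\ell}.
$$
So $\sum r_n^tS_n(t,\xi)<\infty$ for almost every $\xi$. Letting $t\downarrow s$ along a sequence proves part 3.
\end{proof}

\section{Examples}\label{examples}

\subsection{An exceptional target}

We prove part 1 of Theorem \ref{main3}. Let ${\cal C}$ be the middle-thirds Cantor set in the arc $\{e^{i\theta}:2\le\theta\le3\}$. Let $\sigma$ be the average of $\delta_1$ and the natural measure on ${\cal C}$. Define an inner function by
$$
\frac{1+f(z)}{1-f(z)}=\int\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta).
$$
The Poisson integral of $\sigma$ tends radially to $\infty$ at every point of ${\cal C}\cup\{1\}$, so $T=1$ there. Hence ${\cal C}\subset\W(1,\{r_n\})$ for all radii, and $\Dim{\cal C}=\log2/\log3>1/2$.

Let $\alpha\ne1$. Each complementary arc of ${\cal C}\cup\{1\}$ contains at most one solution of $T(\zeta)=\alpha$, since the conjugate function of $\sigma$ is strictly monotone there. As in (\ref{deriv}), $|f'(\zeta)|=|1-\alpha|^2V(\zeta)$ at a solution, where $V(\zeta)=\int|\zeta-\eta|^{-2}d\sigma(\eta)$. The quantity $|1-\zeta|^2V(\zeta)$ is always at least $1/2$, and it is at least $c(9/2)^k$ on the $2^{k-1}$ gaps of generation $k$. Take $s=0.47>\log2/\log(9/2)$. Then
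$$
\sum_{T(\zeta)=\alpha}|f'(\zeta)|^{-s}|1-\zeta|^{-2s}\le C|1-\alpha|^{-2s}\sum_{k\ge0}2^k(2/9)^{ks}\le C|1-\alpha|^{-2s}.
$$
Iterating, $S_n(s,-1)\le C^n$. So $P(s)<\infty$, and $s(\ell)\le0.47$ for large $\ell$. \qed

\subsection{Exceptional targets of positive measure}

We prove part 2 of Theorem \ref{main3}. We shall add clusters of zeros which enlarge the preimages of typical small arcs. The pressure stays finite because an orbit which profits from a cluster must then behave typically for a long time.

Fix $s\in(1/2,1)$, and choose $a$ and $0<\tau<1/4$ with
\begin{equation}\label{param}
2s<a(1-s)<4s-1-2\tau .
\end{equation}
Constants depend only on these numbers, unless stated otherwise. Put $\psi(\zeta)=\frac\tau2\log(2/|\zeta-1|)$, so that $\psi\ge0$ and $\int\psi\,d\lan<1/8$. Let $b_w(z)=\frac{|w|}w\frac{w-z}{1-\bar wz}$. On $\T$ we have
$$
|1-b_w(\zeta)|=\frac{(1-|w|)\,\big|\zeta+w/|w|\big|}{|\zeta-w|},\qquad|b_w'(\zeta)|=\frac{1-|w|^2}{|\zeta-w|^2},
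$$
and the moduli of the derivatives of the factors of a Blaschke product add up.

\medskip
\noindent{\bf The construction.} Start with $B_0(z)=z^2$ and $q_0=1$. Suppose that $B=B_{k-1}$ is a finite Blaschke product, divisible by $z^2$, with $\int\log|B'|\,d\lan<1$. Choose an integer $q=q_k\ge q_{k-1}^6$, large enough in terms of $B$ for all that follows. Put $m=m_k=\lfloor\frac\tau4\log q\rfloor$. Let $E=E_k$ be the closed set of those $\alpha\in\T$ with
$$
\sum_{j<m}\log|B'(B^j(\alpha))|\le m,\qquad\sum_{j<m}\psi(B^j(\alpha))\le\frac m2,\qquad\min_{j<m}|B^j(\alpha)-1|\ge\frac1{m^2}.
$$
Since $B$ preserves $\lan$ and is ergodic, $\lan(E)\to1$ as $q\to\infty$.

Let $g=B\,b_{1-q^{-2}}$ and $\Omega=\{e^{i\theta}:q^{-2}\le\theta\le2q^{-2}\}$. On $\Omega$ we have $|g'|\asymp q^2$. The measure of $g(\Omega)$ tends to $(\arctan2-\arctan1)/\pi>1/10$. So $E_k'=E\cap g(\Omega)$ has measure at least $1/20$.

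Divide $\Omega$ into $q$ equal arcs, and call one of them {\it active} if its image under $g$ meets $E$. Divide each active arc into $N=\lceil q^a\rceil$ equal {\it cells}, of angular length $\delta=q^{-3}/N$. To each cell attach the point $w$ equal to $1-\delta/q$ times its midpoint. Let $b$ be the product of these $b_w$, and put $B_k=gb$. Summing over the other cells we find that, on the cell of $w$,
\begin{equation}\label{cell}
|b-b_w|\le\frac{C\log q}q,\qquad|b'|\le|b_w'|+\frac C{q\delta}\,.
\end{equation}

The new zeros lie within $3q^{-2}$ of $1$, and $\sum(1-|w|)\le2q^{-2}$ over them. Let $\Delta_k=\{\zeta\in\T:|\zeta-1|\le q_k^{-1/2}\}$. Outside $\Delta_k$ we have $|B_k/B-1|\le Cq^{-3/2}$ and $|(B_k/B)'|\le C/q$. Inside it, $|(B_k/B)'|\le q^C$. Hence $\int\log|B_k'|\,d\lan<1$ for large $q$, and the induction continues.

Let $f=\lim B_k$. This Blaschke product is analytic on $\T\setminus\{1\}$, and $|f'(1)|=\infty$. So all its Clark measures are purely atomic, with no atom at $1$. In the notation of stage $k$,
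\begin{equation}\label{approx}
\begin{gathered}
|f-B|\le Cq^{-3/2}\quad\text{outside }\Delta_k,\\
f=gbv,\quad|v-1|+|v'|\le1/q\quad\text{outside }\Delta_{k+1}.
\end{gathered}
\end{equation}

\medskip
\noindent{\bf One step of the transfer operator.} Let $A_k=\Delta_k\setminus\Delta_{k+1}$, which contains $\Omega$. We estimate the sum of $|f'(\zeta)|^{-s}$ over the solutions $\zeta\in A_k$ of $f(\zeta)=\alpha$.

Let $J$ be a cell, an inactive arc, or one of the three components of $A_k\setminus\Omega$. The factors $b_w$ attached to cells other than $J$ contribute at most $C(\log q)/q$ to $\int_J|f'|\,d\lan$, and the remaining factors contribute at most $C$. So $J$ contains at most $C$ solutions. We have $|f'|\ge cq_{k-1}^2$ on $\Delta_k$ and $|f'|\ge cq^2$ on $\Omega$. Thus the solutions outside the cells contribute at most $C(q_{k-1}^{-2s}+q^{1-2s})$, and those in the cells at most $CqNq^{-2s}\le Cq^a$.

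Suppose that $\dist(\alpha,E)>q^{-\tau}$, and let $\zeta$ be a solution in the cell of $w$. As $\dist(g(\zeta),E)\le C/q$, (\ref{cell}) and (\ref{approx}) give $|b_w(\zeta)-1|\ge q^{-\tau}/3$. Hence $|\zeta-w|\le6q^{\tau-1}\delta$ and $|f'(\zeta)|\ge cq^{4-2\tau}N$. In this case the cells contribute at most $Cq^{1+a(1-s)-4s+2\tau}$, and the exponent is negative by (\ref{param}).

Define $\varphi(\zeta)=m_k$ if $\zeta\in A_k$ and $\dist(f(\zeta),E_k)\le q_k^{-\tau}$, and $\varphi(\zeta)=0$ at all other points. Then $\varphi\le\psi$. Choose $C_*$ with $e^{C_*m_k}\ge q_k^{a+1}$ for all $k$. We sum the preceding bounds over $k$ and add the boundedly many solutions outside $\Delta_1$. This gives a constant $C_f$ with
\begin{equation}\label{onestep}
\sum_{\zeta\ne1,\ f(\zeta)=\alpha}|f'(\zeta)|^{-s}e^{-C_*\varphi(\zeta)}\le C_f\qquad\text{for all }\alpha\in\T .
\end{equation}

\medskip
\noindent{\bf The pressure is finite.} Let $\alpha\in E$ and $|\beta-\alpha|\le q^{-\tau}$, and put $e_j=|T^j(\beta)-B^j(\alpha)|$. As long as $j<m$ and $e_j\le q^{-\tau/3}$, the point $T^j(\beta)$ lies outside $\Delta_k$. Then (\ref{approx}) and the smoothness of $B$ give
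$$
e_{j+1}\le2|B'(B^j(\alpha))|\,e_j+Cq^{-3/2}.
$$
Since $|B'|\ge1$ and $(2e)^m\le q^{\tau/2}$, induction gives, for $j<m$,
$$
e_j\le(2e)^m(q^{-\tau}+Cmq^{-3/2})\le q^{-\tau/3}.
$$
Consequently $|T^j(\beta)-1|\ge\frac12|B^j(\alpha)-1|>0$ for $j<m$, and $\sum_{j<m}\psi(T^j(\beta))\le m$.

Now let $T^n(\zeta)=1$, with $T^j(\zeta)\ne1$ for $j<n$. Suppose that $\varphi(T^j(\zeta))=m_k$ for some $j<n$. By what we have just proved, the next $m_k$ points of the orbit differ from $1$, so $j+m_k<n$. Moreover the sum of $\varphi$ over the times $j,\dots,j+m_k$ is at most $2m_k$. Selecting such windows successively from left to right, we get $\sum_{j<n}\varphi(T^j(\zeta))\le2n$. By (\ref{onestep}),
$$
S_n(s,1)\le(C_fe^{2C_*})^n .
$$
So $P(s)<\infty$, and $h<\infty$ by Lemma \ref{pressure}. Put $\ell=P(s)/s$ and $r_n=e^{-\ell n}$. Since $P$ is non increasing, $s(\ell)=s$.

\medskip
\noindent{\bf Preimages of typical arcs are large.} Let $\xi\in E_k'$ and $q^{-5}\le\rho\le q^{-4}$, and put
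$$
G(\rho)=\{\zeta\in\T\setminus\{1\}:\ |f(\zeta)-\xi|<\rho\}.
$$
There is an active arc $\Omega'$ on which $|g-\xi|\le C/q$. If $\zeta\in G(\rho)\cap\Omega'$ lies in the cell of $w$, then (\ref{cell}) and (\ref{approx}) give $|b_w(\zeta)-1|\le C(\log q)/q$. Hence $|\zeta-w|\ge c\delta/\log q$ and $|f'(\zeta)|\le C(\log q)^2/(q\delta)$.

On two adjacent cells $f$ makes at least $3/2$ turns. So each of $\lfloor N/2\rfloor$ disjoint pairs of adjacent cells of $\Omega'$ contains a subarc of $G(\rho)$ of length $l=c\rho q\delta/(\log q)^2$. Let $\nu$ be normalized length on the union of these subarcs. For $0<t<1$ we have $\nu(J)\le C|J|^t/(Nl^t)$ if $|J|\le\delta$, and $\nu(J)\le C(q^3|J|)^t$ otherwise. Therefore
$$
M_t(G(\rho))\ge c\min\{Nl^t,\ q^{-3t}\}\ge c\rho^t\min\Big\{\frac{q^{a(1-t)-2t}}{(\log q)^2},\ q^t\Big\}.
$$
By (\ref{param}) there is $\theta>0$ such that $M_t(G(\rho))\ge\rho^{t-\theta}$ for all $t$ close to $s$ and all large $k$.

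Finally, let $\xi\in\limsup E_k'$, a set of measure at least $1/20$, and put $G_n=G(r_{n+1})$. For large $k$ the interval $[q_k^{-5},q_k^{-4}]$ contains some $r_{n+1}$. Since $P$ is right continuous, for $t>s$ close to $s$ we obtain
$$
\liminf_{n\to\infty}\frac1n\log\frac1{M_t(G_n)}\le(t-\theta)\ell<P(t).
$$
As $\limsup T^{-n}(G_n)\subset\W(\xi,\{r_n\})$, Theorem \ref{lower} gives $\Dim\W(\xi,\{r_n\})\ge t>s$. \qed

\begin{thebibliography}{99}

\bibitem{BEFRS} A.M. Benini, V. Evdoridou, N. Fagella, P.J. Rippon and G.M. Stallard, Shrinking targets and recurrent behaviour for forward compositions of inner functions, arXiv:2405.11866.

\bibitem{Cr} M. Craizer, Entropy of inner functions, {\it Israel J. Math.} {\bf74} (1991), 129--168.

\bibitem{FMP} J.L. Fern\'andez, M.V. Meli\'an and D. Pestana, Quantitative recurrence properties of expanding maps, arXiv:math/0703222.

\bibitem{FMP2} J.L. Fern\'andez, M.V. Meli\'an and D. Pestana, Quantitative mixing results and inner functions, {\it Math. Ann.} {\bf337} (2007), 233--251.

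\bibitem{FP} J.L. Fern\'andez and D. Pestana, Distortion of boundary sets under inner functions and applications, {\it Indiana Univ. Math. J.} {\bf41} (1992), 439--448.

\bibitem{HV} R. Hill and S.L. Velani, Metric Diophantine approximation in Julia sets of expanding rational maps, {\it Publ. Math. IH\'ES} {\bf85} (1997), 193--216.

\bibitem{HHL} Z.-N. Hu, J.-J. Huang and B. Li, Shrinking targets versus recurrence: a survey on the Hausdorff dimension theory, arXiv:2610.19546.

\bibitem{IU} O. Ivrii and M. Urba\'nski, Inner functions, composition operators, symbolic dynamics and thermodynamic formalism, arXiv:2308.16063.

\bibitem{Ji} H. Ji, Shrinking target problems for non-uniformly hyperbolic rational maps, arXiv:2611.38653.

\bibitem{LWWX} B. Li, B.-W. Wang, J. Wu and J. Xu, The shrinking target problem in the dynamical system of continued fractions, {\it Proc. London Math. Soc.} {\bf108} (2014), 159--186.

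\bibitem{Ma} P. Mattila, {\it Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Me} M.V. Meli\'an, Targets, local weak $\sigma$-Gibbs measures and a generalized Bowen dimension formula, arXiv:1605.08322.

\bibitem{PS} A. Poltoratski and D. Sarason, Aleksandrov--Clark measures, {\it Contemp. Math.} {\bf393} (2006), 1--14.

\bibitem{Pr} D. Protas, Blaschke products with derivative in $H^p$ and $B^p$, {\it Michigan Math. J.} {\bf20} (1973), 393--396.

\bibitem{R} H.W.J. Reeve, Shrinking targets for countable Markov maps, arXiv:1107.4736.

\bibitem{U} M. Urba\'nski, The Diophantine analysis of conformal iterated function systems, {\it Monatsh. Math.} {\bf137} (2002), 325--340.

\end{thebibliography}

\end{document}
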